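\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Gen}{\mbox{-}\mathrm{Gen}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fac}{Fac}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\title{Cyclic theories by induction on loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Caramello and Wentzlaff's theorem that the epicyclic topos classifies the epicyclic theory. From topos theory it uses only the syntactic site and the Comparison Lemma. The argument also applies to the cyclic topos and to $[\N^{\ast},\Set]$.
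\end{abstract}

\tableofcontents

\section{Introduction}

The starting point of this paper is a theorem of O.~Caramello and N.~Wentzlaff \cite[Theorem 2.11]{CW}: the epicyclic topos classifies an explicit theory $\T_E$ of oriented groupoids. This topos was introduced by A.~Connes and C.~Consani as a setting for cyclic homology and the $\lambda$-operations. They determined its points in \cite{CC}, by reconstructing an oriented groupoid from a set-valued flat functor. The theorem of \cite{CW} describes, more generally, the geometric morphisms into it from any Grothendieck topos.

The proof in \cite{CW}, the only one known to us, rests on the theory of extensions of flat functors of \cite{OCPT}. Theorems 6.28, 6.29 and 6.32 of that work provide in turn an auxiliary theory of presheaf type, a quotient of it classified by the epicyclic topos, and five schemes of axioms for this quotient. The schemes are then derived in $\T_E$ by means of four lemmas, which construct minimal generating loops and establish the existence and uniqueness of normal forms for terms.

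We replace all of this by one induction. A loop of length $k$ in a model $M$ is a homomorphism $z\colon X_k\to M$ from the free groupoid on an oriented $k$-gon. Suppose that elements $z(\vec a)$ satisfy finitely many atomic conditions in $M$. If one of these fails for $\vec a$ in $X_k$, then $z$ identifies two vertices, and an axiom of $\T_E$ makes it factor through $X_{k-1}$. After finitely many steps, therefore, the conditions hold in some $X_j$ itself. This says that loops cover every object of the syntactic site, and the Comparison Lemma finishes the proof. No flatness condition has to be checked, no generator has to be minimal, and no completeness theorem is used.

Several ingredients come from earlier work. The recognition of presheaf toposes through irreducible objects is classical \cite[C2.2]{El}, and its syntactic form is due to Caramello \cite{OCS}; the first half of the proof of Theorem \ref{criterion} is an instance of that method. The formulae presenting the $X_k$, and the idea of shortening a loop with a repeated vertex, are those of \cite{CW}. The description of arrows by pairs of integers is taken from \cite{CC}. Apart from two textbook facts, stated below, everything we use is proved here.

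The paper is organized in three further sections. Section 2 contains the whole proof of the epicyclic theorem. Sections 3 and 4 apply the same induction to the two companion theories of \cite{CW}. References to \cite{CW} are to the arXiv text of June 2014, which needs two corrections, explained in Remarks \ref{reading} and \ref{missing}.

\section{The epicyclic theory}

Let $\T$ be a geometric theory. We write $\phi(X)$ for the set of tuples satisfying a formula $\phi$ in a set-based model $X$. We shall rely on the following two facts.

\begin{enumerate}
\item \emph{The syntactic site} \cite[D1.4, D3.1]{El}. The theory $\T$ is classified by the topos of sheaves on the site $\mathcal C_\T$ whose objects are the geometric formulae in context and whose arrows are the provably functional formulae, up to provable equivalence. Arrows $\theta_i(\vec y_i,\vec x)$ with target $\phi(\vec x)$ cover it when $\T$ proves $\phi\vdash\bigvee_i(\exists\vec y_i)\theta_i$. The universal model interprets each formula by the sheaf it represents. Every object is covered by \emph{Horn formulae}, that is, finite conjunctions of atomic formulae, since it is equivalent to a disjunction of existentially quantified ones \cite[D1.3.8]{El}.

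\item \emph{The Comparison Lemma} \cite[C2.2.3]{El}, in the case of a trivial induced topology. Let $\mathcal D$ be a full subcategory of an essentially small site $\mathcal C$. Suppose that every object of $\mathcal C$ is covered by objects of $\mathcal D$, and that every cover of an object of $\mathcal D$ has a member with a section. Then restriction is an equivalence $\Sh(\mathcal C)\simeq[\mathcal D\op,\Set]$.
\end{enumerate}

Arguments about elements of an unspecified model $M$ stand for derivations in geometric logic. We distinguish cases only along provable disjunctions, or according to what is true in a fixed set-based model.

\begin{definition}[cf.\ \cite{CC,CW}]\label{groupoids}
\begin{enumerate}[(a)]
\item The theory of groupoids has sorts for objects and arrows, function symbols $\dom$, $\cod$, $1$, $(-)^{-1}$, and a ternary relation for composition. The theory $\bar\G$ of \emph{oriented groupoids} has in addition a predicate $P$ (``positive'') on arrows, subject to:
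\begin{enumerate}[(i)]
\item $\top\vdash P(1_a)$;
\item $P(f)\wedge P(g)\wedge e=g\circ f\vdash P(e)$;
\item $P(f)\wedge P(f^{-1})\vdash f=1_{\dom f}$;
\item $\top\vdash P(f)\vee P(f^{-1})$.
\end{enumerate}
\item The theory $\bar\G_T$ has a further predicate $T$ on arrows, subject to:
\begin{enumerate}[(i)]
\setcounter{enumii}{4}
\item $T(f)\vdash\dom f=\cod f$;
\item $T(1_a)\vdash\bot$;
\item $T(f)\vdash T(f^q)$ for each integer $q\ne0$;
\item $T(g\circ f)\vdash T(f\circ g)$;
\item $\dom f=\cod f\vdash f=1_{\dom f}\vee T(f)$.
\end{enumerate}
\end{enumerate}
\end{definition}

We allow composition in terms whenever it is provably defined. Such a term abbreviates a provably functional formula.

\begin{definition}
For $n\ge1$, let $X_n$ be the groupoid of the translation action of $\Z$ on $\Z/n\Z$. Its objects are the integers modulo $n$. Its arrows are the pairs of integers $[i,j]\colon i\to j$, with
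\[
[i+n,j+n]=[i,j],\qquad [j,l]\circ[i,j]=[i,l].
\]
The arrow $[i,j]$ is positive when $i\le j$, and satisfies $T$ when $j-i$ is a non-zero multiple of $n$. We put $\xi_i=[i-1,i]$ and $\vec\xi=(\xi_1,\dots,\xi_n)$.

The \emph{epicyclic category} $\tilde\Lambda$ consists of the $\bar\G_T$-models $X_n$ and all homomorphisms between them. The \emph{epicyclic topos} is $[\tilde\Lambda,\Set]$.
\end{definition}

\begin{notations}\label{notations}
\begin{enumerate}
\item The formula $\tilde\Phi_k(z_1,\dots,z_k)$, with indices read modulo $k\ge1$, is
\[
\bigwedge_{i=1}^k\big(P(z_i)\wedge\cod z_i=\dom z_{i+1}\big)\wedge T(z_k\circ\dots\circ z_1).
\]
A tuple satisfying it is a \emph{$k$-loop}, and the objects $\dom z_i$ are its \emph{vertices}.

\item For a $k$-loop $\vec z$ and integers $i<j$, put
\begin{align*}
z(i)&=\dom z_{i+1}, & z[i,j]&=z_j\circ\dots\circ z_{i+1},\\
z[i,i]&=1_{z(i)}, & z[j,i]&=z[i,j]^{-1}.
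\end{align*}

\item An $n$-loop $\vec x$ consists of successive stretches of a $k$-loop $\vec z$ when it satisfies
\[
\Fac(\vec x,\vec z):\qquad \bigvee_{s}\ \bigwedge_{i=1}^n x_i=z[s_{i-1},s_i].
\]
Here $s$ ranges over the sequences of integers $s_0\le\dots\le s_n$ such that $s_n-s_0$ is a positive multiple of $k$.

\item The formula $k\Gen(\vec x,\vec z)$ is the conjunction of $\tilde\Phi_k(\vec z)$ with the same disjunction restricted to $s_0=0$. The formula $k\Gen(\vec x,\vec y,\vec z)$ is $k\Gen(\vec x,\vec z)\wedge\Fac(\vec y,\vec z)$.
\end{enumerate}
\end{notations}

Let $X$ be a set-based model of a geometric theory $\T$, let $\Phi(\vec z)$ be a geometric formula, and let $\vec\xi\in\Phi(X)$. We say that $\Phi$ \emph{provably presents} $X$, with generators $\vec\xi$, if each element $a$ of $X$ is the value at $\vec\xi$ of a chosen term $z(a)$ in the variables $\vec z$, and $\T$ proves from $\Phi(\vec z)$ that $a\mapsto z(a)$ is a homomorphism sending $\vec\xi$ to $\vec z$. Being a homomorphism means that
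\begin{equation}\label{transfer}
\T\text{ proves }\ \Phi(\vec z)\vdash\phi(z(\vec a))\quad\text{whenever }\vec a\in\phi(X),
\end{equation}
for atomic $\phi$. Then (\ref{transfer}) holds for every geometric $\phi$, by induction on $\phi$: for a disjunction or an existential quantifier, choose a true disjunct or a witness in $X$.

Homomorphisms commute with terms, so a homomorphism out of $X$ is determined by its value on $\vec\xi$. We may thus identify the tuples $\vec z$ satisfying $\Phi$ in a model $M$ with the homomorphisms $z\colon X\to M$. In particular, an equation $z=w\circ h$ stands for $\vec z=w(h(\vec\xi))$, and entails $z(a)=w(h(a))$ for every $a$.

\begin{lemma}\label{presentation}
In $\bar\G_T$, the formula $\tilde\Phi_k$ provably presents $X_k$, with generators $\vec\xi$ and the terms $z(i)$, $z[i,j]$.
\end{lemma}

\begin{proof}
These terms are unchanged when their indices are shifted simultaneously by $k$, and their values at $\vec\xi$ are $i$ and $[i,j]$. Cancellation gives $z[j,l]\circ z[i,j]=z[i,l]$, so they define a functor, which sends $\xi_i$ to $z_i$. It preserves $P$ by (i) and (ii). From $T(z[0,k])$ we get $T(z[i,i+k])$ for all $i$ by (viii), and then $T(z[i,i+qk])$ for $q\neq0$ by (vii). So it preserves $T$.
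\end{proof}

The tuples $([s_0,s_1],\dots,[s_{n-1},s_n])$ occurring in $\Fac$ are exactly the $n$-loops of $X_k$. Hence $\Fac(\vec x,\vec z)$ says that $x$ \emph{factors through} $z$, that is, $x=z\circ h$ for some $h\colon X_n\to X_k$ in $\tilde\Lambda$. The restriction $s_0=0$ says that $h$ is \emph{based}, that is, $h(0)=0$.

We state the induction for an arbitrary theory, since it will be used three times.

\begin{theorem}\label{criterion}
Let $X_1,X_2,\dots$ be a finite or infinite sequence of set-based models of a geometric theory $\T$, provably presented by formulae $\Phi_1,\Phi_2,\dots$. Let $\mathcal K$ be the category of these models and all homomorphisms between them. Suppose that $\T$ proves the following sequents.
\begin{enumerate}[(A)]
\item For every context $\vec x$, possibly empty,
\[
\top\vdash_{\vec x}\bigvee_{k,\ \vec a\text{ in }X_k}(\exists\vec z)\big(\Phi_k(\vec z)\wedge\vec x=z(\vec a)\big).
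\]
\item For every atomic formula $\rho$ and every tuple $\vec a$ of $X_k$ at which $\rho$ is false,
\[
\Phi_k(\vec z)\wedge\rho(z(\vec a))\vdash_{\vec z}\bigvee_{j<k,\ h\colon X_k\to X_j}(\exists\vec w)\big(\Phi_j(\vec w)\wedge z=w\circ h\big).
\]
\end{enumerate}
Then $\T$ is classified by $[\mathcal K,\Set]$, with universal model $X_k\mapsto X_k$. In particular, $\T$ proves exactly the geometric sequents which hold in every $X_k$.
\end{theorem}

\begin{proof}
We apply Fact 2 to the full subcategory $\mathcal D$ of $\mathcal C_\T$ on the $\Phi_k$.

\emph{Arrows out of $\Phi_k$.} By (\ref{transfer}), each $\vec a\in\phi(X_k)$ defines an arrow $\vec z\mapsto z(\vec a)$ from $\Phi_k$ to $\phi$, whose value at $\vec\xi$ in $X_k$ is $\vec a$. It is the only arrow with this value. Indeed, if $\theta$ is one, then $\theta(\vec\xi,\vec a)$ holds in $X_k$, and (\ref{transfer}) gives $\Phi_k(\vec z)\vdash\theta(\vec z,z(\vec a))$. So evaluation at $\vec\xi$ is a bijection, natural in $\phi$,
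\begin{equation}\label{yoneda}
\Hom_{\mathcal C_\T}(\Phi_k,\phi)\cong\phi(X_k).
\end{equation}
Taking $\phi=\Phi_j$, we see that the arrows $\Phi_k\to\Phi_j$ are the maps $z\mapsto z\circ h$, each for a unique $h\colon X_j\to X_k$. Thus $\mathcal D\simeq\mathcal K\op$. Moreover, a cover of $\Phi_k$ becomes jointly surjective in $X_k$, by soundness. So $\vec\xi$ has a preimage under one of its members, and by (\ref{yoneda}) this preimage is a section of that member.

\emph{Every object is covered by the $\Phi_k$.} By Fact 1, it suffices to treat a Horn formula $\phi$. From $\phi(\vec x)$ we have to derive
\begin{equation}\label{cover}
\bigvee_{j,\ \vec b\in\phi(X_j)}(\exists\vec w)\big(\Phi_j(\vec w)\wedge\vec x=w(\vec b)\big).
\end{equation}
By (A) we may assume $\Phi_k(\vec z)$ and $\vec x=z(\vec a)$. We argue by induction on $k$, for all $\vec a$ at once. If $\vec a\in\phi(X_k)$, then (\ref{cover}) holds. Otherwise some atomic conjunct of $\phi$ is false at $\vec a$, although it holds at $z(\vec a)$. Then (B) gives $\vec x=w(h(\vec a))$ with $\Phi_j(\vec w)$ and $j<k$, and the induction hypothesis applies. (For $k=1$, (B) gives $\bot$.)

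Hence $\Sh(\mathcal C_\T)\simeq[\mathcal K,\Set]$. By (\ref{yoneda}), this equivalence takes the sheaf represented by $\phi$ to the functor $X_k\mapsto\phi(X_k)$, which identifies the universal model. The last assertion follows, since a geometric sequent is provable exactly when it holds in the universal model.
\end{proof}

\begin{theorem}[Caramello--Wentzlaff]\label{main}
Let $\T_E$ be the theory $\bar\G_T$ together with the following axioms:
\begin{enumerate}[({E}1)]
\item $\top\vdash(\exists a)(a=a)$, where $a$ is an object variable;
\item $P(f)\vdash(\exists g)\big(P(g)\wedge T(g\circ f)\big)$;
\item for $n,m\ge1$,
\[
\tilde\Phi_n(\vec x)\wedge\tilde\Phi_m(\vec y)\vdash\bigvee_{k\le n+m}(\exists\vec z)\,k\Gen(\vec x,\vec y,\vec z);
\]
\item for $k\ge2$ and distinct $i,j\in\{1,\dots,k\}$,
\[
\tilde\Phi_k(\vec z)\wedge\dom z_i=\dom z_j\vdash(\exists\vec w)\,(k-1)\Gen(\vec z,\vec w).
\]
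\end{enumerate}
Then $\T_E$ is classified by the epicyclic topos $[\tilde\Lambda,\Set]$, and it proves exactly the geometric sequents which hold in every $X_n$.
\end{theorem}

\begin{remark}\label{reading}
Notations \ref{notations} express the successive generation described in words in \cite[Notations 2.7]{CW}. The formulae displayed there carry two further restrictions. These must be dropped, since either one would make (E3) false in some $X_n$.

The first makes a rotation of $\vec y$ start at $\dom z_1=\dom x_1$. This is impossible for the $1$-loops $[0,2]$ and $[1,3]$ of $X_2$. The second, read literally, orders the residues of $s_0,\dots,s_{n-1}$ modulo $k$ rather than the integers themselves. But in $X_3$ a loop generating $\vec y=([0,3])$ winds only once, so it cannot meet the vertices of $\vec x=([0,2],[2,4],[4,6])$ in the order $0,2,1$.

The theorem does not depend on how this is repaired. The proof below applies to any reading under which the axioms hold in the $X_n$ and generation implies factorization.
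\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{presentation} and Theorem \ref{criterion}, there are three things to check.

\emph{Each $X_N$ is a model.} The axioms of $\bar\G_T$ and (E1) are clear. For (E2), given $f=[i,j]$, take $g=[j,i+qN]$ with $i+qN>j$.

Let $S$ be a set of $r$ objects of $X_N$, and let $a\in S$. List the integers whose class lies in $S$ in increasing order as $(e_i)_{i\in\Z}$, with $e_0$ in the class $a$. Then $e_{i+r}=e_i+N$, so $u[i,j]=[e_i,e_j]$ is an isomorphism of $X_r$ onto the full subgroupoid on $S$, with its induced $P$ and $T$. Every loop with vertices in $S$ therefore factors through $u$, by a based map if it starts at $a$.

For (E3), let $S$ be the set of vertices of $\vec x$ and $\vec y$, let $a=\dom x_1$, and take $\vec z=\vec u$. For (E4), let $S$ be the set of vertices of $\vec z$, so that $r\le k-1$, and let $a=\dom z_1$. Append identities to $\vec u$ to get a $(k-1)$-loop $\vec w$. Then $\vec u=w(\xi_1,\dots,\xi_{r-1},[r-1,k-1])$, so $u$, and hence $z$, factors through $w$ by a based map.

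\emph{Condition (A).} By (E2), every positive arrow is the first entry of a $2$-loop. So by (iv) every arrow, and by (i) every object, has the form $z(a)$ for some loop $z$. By (E3) any two loops factor through a third, so one loop suffices for any non-empty finite tuple. For the empty tuple, use the object given by (E1).

\emph{Condition (B).} Let $z$ be a $k$-loop with $\rho(z(\vec a))$, where $\rho$ is atomic and false at $\vec a$. By (E4), it is enough to derive either a contradiction or that $z$ identifies two distinct objects of $X_k$. Since $z$ commutes with the function symbols, only the following cases arise.
\begin{enumerate}[1.]
\item $z(a)=z(b)$ for objects $a\ne b$. There is nothing to prove.
\item $z(f)=z(g)$ for arrows $f\ne g$. If their domains or their codomains differ, $z$ identifies these. Otherwise $g^{-1}\circ f$ satisfies $T$ and is sent to an identity, contradicting (vi).
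\item $z(g)\circ z(f)=z(e)$, where $g\circ f=e$ is false. If $\cod f\ne\dom g$, then $z$ identifies these objects. Otherwise apply case 2 to $g\circ f$ and $e$.
\item $P(z(f))$, where $f$ is not positive. Then $f^{-1}$ is positive, so $z(f)$ is an identity by (iii). Apply case 2 to $f$ and $1_{\dom f}$.
\item $T(z(f))$, where $T(f)$ is false. Either $f$ is an identity, contradicting (vi), or it has distinct ends, which $z$ identifies by (v).\qedhere
\end{enumerate}
\end{proof}

\section{The cyclic theory}

We now turn to Connes' cyclic category $\Lambda$ \cite{Connes}, in the description by groupoids given in \cite[Section 3]{CW}.

\begin{definition}
The theory $\T_C$ extends $\bar\G$ by a function symbol $a\mapsto C_a$ from objects to arrows and by the geometric axioms expressing the following.
\begin{enumerate}[({C}1)]
\item $C_a$ is a positive arrow $a\to a$, and $C_a=1_a\vdash\bot$.
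\item If $g\circ f=C_{\dom f}$, then $f\circ g=C_{\dom g}$.
\item There is an object, and there is a positive arrow from any object to any object.
\item Every positive $f\colon a\to b$ equals $\alpha\circ C_a^q$ for some $q\ge0$ and some $\alpha\colon a\to b$ such that $\alpha$ and $C_a\circ\alpha^{-1}$ are positive.
\item Every $f\colon a\to a$ equals $C_a^q$ for some $q\in\Z$.
\end{enumerate}
The groupoids $X_n$, with $C_i=[i,i+n]$, are models of $\T_C$; axiom (C4) is division with remainder. Together with their homomorphisms they form the category $\Lambda$.
\end{definition}

\begin{remark}\label{missing}
Axiom (C5) is the intended meaning of $C_a$ in \cite{CW}, and it is used in the proof of Lemma 3.9 there, but it is absent from the list of axioms. It does not follow from the others. The ordered group $\Z$, seen as a groupoid with one object and with $C=2$, satisfies (C1)--(C4) and not (C5).
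\end{remark}

\begin{theorem}[cf.\ {\cite[Theorem 3.7]{CW}}]
The theory $\T_C$ is classified by $[\Lambda,\Set]$.
\end{theorem}

\begin{proof}
Define a \emph{$k$-cycle} as we defined a $k$-loop, with $z_k\circ\dots\circ z_1=C_{\dom z_1}$ in place of the condition involving $T$. This formula provably presents $X_k$: the functor of Lemma \ref{presentation} preserves $C$ by (C2). We check the conditions of Theorem \ref{criterion}.

\emph{Condition (A).} We insert objects one at a time, as in \cite[Lemma 3.10]{CW}. Let $z$ be a $k$-cycle and $c$ an object. By (C3) and (C4) there is $\alpha\colon z(0)\to c$ such that, putting $g_i=z[0,i]\circ\alpha^{-1}$, both $g_0^{-1}$ and $g_k$ are positive. By (iv), there is then $i\in\{1,\dots,k\}$ with $g_{i-1}^{-1}$ and $g_i$ positive. Replacing $z_i=g_i\circ g_{i-1}^{-1}$ by its two factors gives a $(k+1)$-cycle which has $c$ as a vertex and through which $z$ factors. Starting from a $1$-cycle $(C_a)$, we can thus make any finitely many objects vertices of one cycle $z$. By (C5), every arrow $z(i)\to z(j)$ is then $z[i,j]\circ C_{z(i)}^q=z([i,j]\circ C_i^q)$ for some $q$.

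\emph{Condition (B).} By (ii) and (iii), if a composite of positive arrows is an identity, then so is each factor. In particular $C_a^q=1_a$ is contradictory for $q\ne0$. With this in place of (vi), cases 1--4 in the proof of Theorem \ref{main} apply. So we may assume that $z(i)=z(j)=a$ with $0\le i<j<k$. By (C5) we have $z[i,j]=C_a^q$ for some $q$, and then $z[j,i+k]=C_a^{1-q}$. According as $q\le0$ or $q\ge1$, one of
\[
C_a^{-q}\circ z[i,j]=1_a,\qquad C_a^{q-1}\circ z[j,i+k]=1_a
\]
expresses an identity as a composite of positive arrows. Hence some $z_l$ is an identity. Deleting it gives a $(k-1)$-cycle through which $z$ factors.
\end{proof}

\section{The topos $[\N^{\ast},\Set]$}

For the multiplicative monoid $\N^{\ast}$ of positive integers, a single model suffices.

\begin{definition}
Consider totally ordered groups, written multiplicatively, with positivity predicate $P$ and a relation $\ne$ satisfying $x\ne x\vdash\bot$ and $\top\vdash x=y\vee x\ne y$. The theory $\T_N$ has in addition the axioms
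\begin{enumerate}[({N}1)]
\item $\top\vdash(\exists x)(x\ne1)$;
\item $P(x)\wedge P(y)\vdash\bigvee_{n,m\ge0}(\exists w)\big(P(w)\wedge x=w^n\wedge y=w^m\big)$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 4.5]{CW}}]
The theory $\T_N$ is classified by $[\N^{\ast},\Set]$.
\end{theorem}

\begin{proof}
The ordered group $\Z$ is a model, with endomorphism monoid $\N^{\ast}$. Let $\Phi(z)$ be $P(z)\wedge z\ne1$, and put $z(a)=z^a$. Assume $\Phi(z)$. Then $P(z^a)$ holds for $a\ge0$. For $a<0$ it is contradictory, since it would make $z^{-1}=z^az^{-a-1}$ positive. So for distinct $a,b$ the equation $z^a=z^b$ is contradictory, and $z^a\ne z^b$ holds. Thus $a\mapsto z^a$ preserves the atomic formulae true in $\Z$ and makes the false ones contradictory. This shows that $\Phi$ provably presents $\Z$, and proves (B).

For (A), some $z$ satisfies $\Phi$, by (N1) and totality. Given such a $z$ and an element $x$, apply (N2) to $z$ and to whichever of $x$, $x^{-1}$ is positive. The resulting $w$ satisfies $\Phi$, and its powers include $x$ and all powers of $z$. By repetition, any finite tuple consists of powers of one element satisfying $\Phi$. Theorem \ref{criterion} now applies.
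\end{proof}

\end{document}
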